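\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,hyperref}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\kk{{\bf k}}
\def\DD{\mathcal{D}}
\def\e{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Coef}{Coef}
\begin{document}

\title{A short proof of the Kontsevich--Odesskii formula for arithmetic support}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kontsevich and Odesskii expressed the determinants modulo $p$ of a formal deformation of $(x\partial_x-r_1)\cdots(x\partial_x-r_k)$ through its monodromy in characteristic zero. We give a short self-contained proof. We border the deformed operator by an identity matrix and reduce it, by invertible factors on both sides, to $x\partial_x$ minus a matrix independent of $x$. For such an operator the formula is a direct computation. The same argument works for $q$-difference operators.
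\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The problem}

In characteristic $p$ the operators $x$ and $\partial_x$ act on polynomials modulo $x^p$. Shifting them by scalars gives the $p$-dimensional representations
\begin{equation}\label{rho}
\rho_{p,\xi,\eta}(x)=x+\xi,\qquad \rho_{p,\xi,\eta}(\partial_x)=\partial_x+\eta .
\end{equation}
The determinant of a differential operator in these representations is essentially the characteristic polynomial of its $p$-curvature, see \cite{BCS}. Its zeros, for varying $p$, describe the arithmetic support introduced in \cite{K}.

Consider a formal deformation
\begin{equation}\label{D}
D=P+Q,\qquad P=\prod_{a=1}^k(x\partial_x-r_a),\qquad Q=tQ_1+t^2Q_2+\dots
\end{equation}
To each class $s_i+\Z$ containing some of the $r_a$ one attaches a monic polynomial $w_i(\e)$, whose roots are the corrections to the monodromy exponent $s_i$ caused by $Q$. The main result of Kontsevich and Odesskii \cite[Theorem 3.2 and Corollary 3.1]{KO2} has two parts. The first expresses $\prod_iw_i$ as the exponential of a regularized trace of $\log(1+P^{-1}Q)$. The second is the congruence
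$$\det\rho_{p,\xi,\eta}(D)=(-1)^k\prod_i w_i(s_i^p-s_i-\xi^p\eta^p)\quad \text{mod } p,\ t^N,$$
valid for every $N$ and all primes $p>C_N$. We prove both parts, for arbitrary exponents $r_a$ and with no restriction on the orders of the $Q_j$.

\subsection{Earlier work and the idea of the proof}

The case $\xi=\eta=0$, with integer $r_a$, was studied in \cite{KO1} by means of infinite determinants and Weierstrass preparation. The proof in \cite{KO2}, the only one we know of the general result, also works with the infinite matrix of $D$ in the basis $x^{\e+n}$. After a reduction to generic $Q$ with distinct exponents, the determinants of large truncations of this matrix are factored in two ways, by Hensel lifting and by expanding the logarithm. The boundary terms are separated and the two factorizations are compared. A further computation of traces of resolvents modulo $p$ then gives the congruence.

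We replace all of this by one identity of $k\times k$ matrices,
$$\diag(D,1,\dots,1)=U\,(x\partial_x-S-\Lambda(t))\,W,$$
where $S$ and $\Lambda(t)$ do not depend on $x$, and $U,W$ are invertible matrices of differential operators. The factors $U,W$ do not change the solutions, because they are invertible. They do not affect the regularized trace or the $t$-dependence of the determinant, because both relevant traces vanish on differential operators (modulo $p$, on those of order less than $p-1$). So only the middle factor has to be computed.

The ingredients have a history. Reducing a Fuchsian system to constant coefficients by shearing and recursion is classical \cite[Chapter 4]{CL}; for parameters in a complete local ring see \cite{HST}. Since $Q$ may have higher order than $P$, we use two-sided multiplication by operators in place of gauge transformations. Discarding invertible factors in the trace of a logarithmic derivative is the method of Gohberg and Sigal \cite{GS}, and linearizing after bordering by an identity is that of \cite{GKL}. Our weights are the principal grading of the loop algebra, as used in \cite{DS}. The operator $T_\e$, the definition of $w_i$, and the computation of the polynomial $\chi$ in Section 4 come from \cite{KO1,KO2}. No result of these works is assumed below.

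\subsection{Content of the paper}

In Section 2 we construct the normal form.

In Section 3 we read off the formal solutions and prove the first part of the result (Theorem 3.2).

In Section 4 we prove the second part (Theorem 4.1).

Sections 5 and 6 are complements, on monodromy and on $q$-difference operators.

\subsection{Notations}

Let $\kk$ be a field of characteristic zero, $\theta=x\partial_x$, and $\DD=\kk(\!(x)\!)[\partial_x]=\kk(\!(x)\!)[\theta]$. In (\ref{D}) we allow any $r_a\in\kk$ and any $Q_j\in\DD$. We take $k\geqslant1$.\footnote{If $k=0$, then $D$ is invertible, and Sections 3 and 4 apply with $U=D$ and $E=W=1$.}

Choose among the $r_a$ representatives $s_1,\dots,s_l$ of their classes modulo $\Z$. Let $k_i$ be the number of indices $a$ with $r_a\in s_i+\Z$. Number the $r_a$ so that the class of $s_1$ comes first, then that of $s_2$, and so on. Write
$$r_a=\sigma_a+m_a,\qquad \sigma_a\in\{s_1,\dots,s_l\},\quad m_a\in\Z,\qquad S=\diag(\sigma_1,\dots,\sigma_k).$$
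Block diagonal matrices have blocks of sizes $k_1,\dots,k_l$. The matrix units are $e_{ab}$, and a dot denotes $d/dt$.

\section{A normal form with constant coefficients}

{\bf Theorem 2.1.} There exist $U,W\in GL_k(\DD[[t]])$ and a block diagonal matrix $\Lambda=\diag(\Lambda_1,\dots,\Lambda_l)$ over $\kk[[t]]$, strictly upper triangular modulo $t$, such that
\begin{equation}\label{nf}
\diag(D,1,\dots,1)=UEW,\qquad E=\theta-S-\Lambda .
\end{equation}
Suppose in addition that a subring $R\subset\kk$ contains the $r_a$, and that all $Q_j\in R[x^{\pm1},\partial_x]$. Then modulo $t^N$ the entries of $U^{\pm1},W^{\pm1},E$ lie in $R_N[x^{\pm1},\partial_x][t]$, where $R_N$ is obtained from $R$ by inverting finitely many nonzero elements of the form $m+s_i-s_j$, $m\in\Z$.

{\bf Proof.} Call two matrices equivalent if they differ by left and right factors from $GL_k(\DD[[t]])$. Start with the companion matrix
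$$L=\begin{pmatrix}\theta-r_1&-1&&\\ &\ddots&\ddots&\\ &&\theta-r_{k-1}&-1\\ &&&\theta-r_k\end{pmatrix}+Qe_{k1}.$$
For $a=1,\dots,k-1$, add to the first column the $(a+1)$-th column multiplied on the right by $(\theta-r_1)\cdots(\theta-r_a)$. The first column becomes $(0,\dots,0,D)^T$. The upper right block of size $k-1$ is triangular with $-1$ on the diagonal, so row operations now give $\diag(D,1,\dots,1)$. On the other hand, $x^{-m}\theta x^m=\theta+m$, so conjugation by $\diag(x^{m_a})$ takes $L$ to $\theta-S+H$, with $H$ strictly upper triangular modulo $t$. It remains to make $H$ constant and block diagonal.

{\bf Lemma 2.1.} Let $\sigma,\sigma'\in\{s_1,\dots,s_l\}$. Every $h\in\DD$ can be written as
$$h=\alpha\,(\theta-\sigma')+(\theta-\sigma)\,\beta+c,\qquad \alpha,\beta\in\DD,\quad c\in\kk,$$
with $c=0$ if $\sigma\ne\sigma'$.

{\bf Proof.} Division with remainder gives $h=\alpha_0(\theta-\sigma')+\sum_mh_mx^m$ with $h_m\in\kk$. We have
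\begin{equation}\label{hom}
(\theta-\sigma)x^m-x^m(\theta-\sigma')=(m+\sigma'-\sigma)x^m,
\end{equation}
and $m+\sigma'-\sigma$ vanishes only when $m=0$ and $\sigma=\sigma'$. Put $\beta=\sum_m h_mx^m/(m+\sigma'-\sigma)$ and $\alpha=\alpha_0-\beta$. If $\sigma=\sigma'$, omit the term $m=0$ from $\beta$ and put $c=h_0$. $\square$

Give the term $t^nh\,e_{ab}$, where $h\in\DD$, the weight $kn+b-a$. Weights add under multiplication, and $\theta-S$ has weight $0$. Let $I_\nu$ be the set of matrices all of whose terms have weight at least $\nu$. Then $I_1$ consists of the matrices that are strictly upper triangular modulo $t$, and the elements of $I_{kN}$ vanish modulo $t^N$. In particular $1+I_1\subset GL_k(\DD[[t]])$.

Suppose that we have reached a matrix $\theta-S-\Lambda+H$, where $\Lambda\in I_1$ is block diagonal over $\kk[t]$, and $H\in I_\nu$ with $\nu\geqslant1$. Initially this holds with $\Lambda=0$ and $\nu=1$. Applying the lemma to each entry, write the part of $H$ of weight $\nu$ as
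$$X(\theta-S)+(\theta-S)Y+Z,$$
where $X,Y,Z$ have weight $\nu$ and $Z$ is block diagonal over $\kk[t]$. Then
$$(1-X)(\theta-S-\Lambda+H)(1-Y)=\theta-S-(\Lambda-Z)\quad\text{mod } I_{\nu+1}.$$
This is the same situation with $\nu+1$ in place of $\nu$. As $\nu\to\infty$, the matrices $\Lambda$ converge $t$-adically, and the products of the left factors and of the right factors converge in $1+I_1$. This proves (\ref{nf}).

Modulo $t^N$ only the steps with $\nu<kN$ contribute. The only divisions by scalars occur in the lemma. For operators with Laurent polynomial coefficients, the lemma makes finitely many of them and returns operators of the same kind. This gives the last assertion. $\square$

Notice that $\Lambda_i^{k_i}=0$ modulo $t$, so all power series in $\Lambda_i$ converge $t$-adically.

\section{Formal solutions and the trace formula in characteristic zero}

For $r\in\kk$ let $V_r=x^r\kk(\!(x)\!)[\log x][[t]]$. This $\DD[[t]]$-module depends only on $r$ modulo $\Z$. Let $\delta$ be the derivative with respect to the symbol $\log x$, the powers of $x$ being treated as constants.\footnote{This operator is called $D_{\log}$ in \cite{KO2}.} It commutes with $\DD[[t]]$, so it acts on $\Sol_r=\{f\in V_r;\ Df=0\}$.

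{\bf Theorem 3.1.} We have $\Sol_r=0$ unless $r\in s_i+\Z$ for some $i$. The $\kk[[t]]$-module $\Sol_{s_i}$ is free of rank $k_i$, and $\delta$ acts in a suitable basis by the matrix $\Lambda_i$.

{\bf Proof.} By (\ref{nf}), the map $f\mapsto W(f,0,\dots,0)^T$ is an isomorphism from $\Sol_r$ to the kernel of $E$ on $V_r^k$, and it commutes with $\delta$. Consider the $i$-th block of $E$. For $F=\sum_mx^{r+m}F_m$, with $F_m\in\kk[\log x][[t]]^{k_i}$, the equation $(\theta-s_i-\Lambda_i)F=0$ reads
$$(r+m-s_i+\delta-\Lambda_i)F_m=0,\qquad m\in\Z .$$
Modulo $t$ the operator $\delta-\Lambda_i$ is locally nilpotent. So if $r+m\ne s_i$, the lowest coefficient of $F_m$ in $t$ must vanish, that is, $F_m=0$. If $r+m=s_i$, the equation says $\delta(e^{-\Lambda_i\log x}F_m)=0$. Thus the block has nonzero solutions only for $r\in s_i+\Z$, and they are
\begin{equation}\label{sol}
F=x^{s_i}e^{\Lambda_i\log x}\,v,\qquad v\in\kk[[t]]^{k_i}.
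\end{equation}
On these $\delta$ acts by $v\mapsto\Lambda_iv$. $\square$

As in \cite{KO2}, define $w_i$ to be the characteristic polynomial of $\delta$ on $\Sol_{s_i}$. By the theorem,
\begin{equation}\label{w}
w_i(\e)=\det(\e-\Lambda_i),\qquad w_i(\e)=\e^{k_i}\quad\text{mod } t .
\end{equation}
Its roots are the series denoted $\lambda_{i,j}$ in \cite{KO2}.

Let $\overline\DD$ be the ring of series $A=\sum_{j\geqslant j_0}x^jf_j(\theta)$ with $f_j\in\kk(\theta)$, multiplied by the rule $f(\theta)x^j=x^jf(\theta+j)$. It contains $\DD$ and $P^{-1}$. Since $Ax^\e=\sum_jf_j(\e)x^{\e+j}$, we have $\Coef_{x^\e}(Ax^\e)=f_0(\e)$. Let $T_\e:\bar\kk(\e)\to\bar\kk[\e^{-1}]$ be the linear map which kills polynomials and sends $(\e-c)^{-j}$ to $\e^{-j}$ for all $c\in\bar\kk$ and $j\geqslant1$. Put
$$\tau(A)=T_\e\Coef_{x^\e}(Ax^\e)=T_\e f_0(\e).$$
We apply $\tau$ to series in $t$ termwise, and to matrices by summing over the diagonal.

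{\bf Theorem 3.2.} We have
\begin{equation}\label{main1}
\e^k\exp\tau\big(\log(1+P^{-1}Q)\big)=\prod_{i=1}^lw_i(\e).
\end{equation}

{\bf Proof.} The products $x^jf(\theta)\cdot x^{-j}g(\theta)=f(\theta-j)g(\theta)$ and $x^{-j}g(\theta)\cdot x^jf(\theta)=f(\theta)g(\theta+j)$ differ by a shift of $\theta$, and $T_\e$ is invariant under shifts. Hence $\tau(AB)=\tau(BA)$. For an invertible matrix $A$ over $\overline\DD[[t]]$ put $\omega(A)=\tau(A^{-1}\dot A)$. Cyclicity of $\tau$ gives
$$\omega(AB)=\omega(A)+\omega(B).$$
Since $T_\e$ kills polynomials, $\tau$ vanishes on $\DD$. So $\omega(U)=\omega(W)=0$, and (\ref{nf}) gives $\omega(D)=\omega(E)$.

We compute both sides. Write $D=P(1+A)$ with $A=P^{-1}Q$. As $\dot P=0$, cyclicity gives
$$\omega(D)=\sum_{n\geqslant1}(-1)^{n-1}\tau(A^{n-1}\dot A)=\frac{d}{dt}\,\tau\big(\log(1+A)\big).$$
For the $i$-th block of $E$ we have $(\theta-s_i-\Lambda_i)^{-1}=\sum_{n\geqslant0}(\theta-s_i)^{-n-1}\Lambda_i^n$, so
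$$\omega(\theta-s_i-\Lambda_i)=-\sum_{n\geqslant0}\frac{\tr(\Lambda_i^n\dot\Lambda_i)}{\e^{n+1}}=-\tr\big((\e-\Lambda_i)^{-1}\dot\Lambda_i\big)=\frac{\dot w_i}{w_i}.$$
Thus the two sides of (\ref{main1}) have the same logarithmic derivative in $t$. Both equal $\e^k$ at $t=0$. $\square$

\section{Determinants in characteristic \texorpdfstring{$p$}{p}}

Assume now that $r_a\in R$ and $Q_j\in R[x^{\pm1},\partial_x]$ for a subring $R\subset\kk$. By Theorem 2.1 and (\ref{w}), the coefficients of $w_i$ modulo $t^N$ lie in $R_N$, so they can be reduced modulo $p$.

{\bf Theorem 4.1.} For every $N\geqslant1$ there is $C_N$ such that for all primes $p>C_N$
\begin{equation}\label{main2}
\det\rho_{p,\xi,\eta}(D)=(-1)^k\prod_{i=1}^lw_i(s_i^p-s_i-\xi^p\eta^p)\quad\text{mod } p,\ t^N.
\end{equation}

{\bf Proof.} We work in $K[t]/(t^N)$, where $K=(R_N/pR_N)[\xi^{\pm1},\eta]$. Write $\rho=\rho_{p,\xi,\eta}$ and $z=\xi^p\eta^p$. For a matrix $A$ of operators let $\Delta(A)=\det\rho(A)$, with $\rho$ applied to each entry. Let $d$ bound the orders of the entries of $U^{-1}\dot U$ and $W^{-1}\dot W$ modulo $t^{N-1}$, and take $C_N=\max(d+1,(k+1)N)$.

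The identity $[f(x)\partial_x^{j+1},x]=(j+1)f(x)\partial_x^j$ shows that modulo $p$ every operator of order less than $p-1$ is a commutator, and so has trace zero in $\rho$. By Jacobi's formula,
$$\frac{d}{dt}\Delta(U)=\Delta(U)\,\tr\rho(U^{-1}\dot U)=0\quad\text{mod } t^{N-1}.$$
Since $p>N$, it follows that $\Delta(U)$ does not depend on $t$. The same holds for $W$. So (\ref{nf}) gives
$$\Delta(D)=c\,\Delta(E),\qquad c\in K.$$

Let $\chi(\lambda)=\det(\rho(\theta)-\lambda)\in\F_p[\xi,\eta][\lambda]$. Its leading term is $-\lambda^p$. We have $\chi(0)=z$, because $\rho(x)$ and $\rho(\partial_x)$ are triangular with $\xi$ and $\eta$ on the diagonal. Also $\chi(\lambda-1)=\chi(\lambda)$, because $x^{-1}\theta x=\theta+1$. Hence $\chi-z$ vanishes on $\F_p$, and
$$\chi(\lambda)=z+\lambda-\lambda^p .$$
For any square matrix $M$ over $K[t]/(t^N)$, the matrix $\rho(\theta)\otimes1-1\otimes M$ is a $p\times p$ array of commuting blocks, so its determinant is $\det\chi(M)$. Take $M=s_i+\Lambda_i$. Since $p>k_iN$, we have $\Lambda_i^p=0$, and therefore $M^p=s_i^p$. We get
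$$\Delta(\theta-s_i-\Lambda_i)=\det(z+s_i-s_i^p+\Lambda_i)=(-1)^{k_i}w_i(s_i^p-s_i-z).$$
Thus $\Delta(E)$ is the right hand side of (\ref{main2}).

Finally, at $t=0$ both $\Delta(D)$ and $\Delta(E)$ equal $\prod_a\chi(r_a)=\prod_i\chi(s_i)^{k_i}$. This is a monic polynomial in $z$, hence not a zero divisor in $K$. So $c=1$. $\square$

If the $r_a$ are rational, then $R_N\subset R[1/n]$ for some integer $n\geqslant1$. For large $p$ we then have $R_N/pR_N=R/pR$ and $s_i^p=s_i$ modulo $p$. Together with Theorem 3.2 this gives the following statement, which also contains \cite[Theorem 2.2]{KO2}.

{\bf Corollary 4.1.} Let $r_1,\dots,r_k\in\Q$. For every $N$ and all sufficiently large primes $p$ we have, modulo $p$ and $t^N$,
$$\det\rho_{p,\xi,\eta}(D)=(-1)^k\prod_{i=1}^lw_i(-\xi^p\eta^p)=(-\e)^k\,e^{\tau(\log(1+P^{-1}Q))}\Big|_{\e=-\xi^p\eta^p}.$$

\section{Interpretation in terms of monodromy}

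Let $\kk=\C$. By (\ref{nf}), the $\DD[[t]]$-module defined by $D$ is isomorphic to the one defined by the system $\theta F=(S+\Lambda)F$. Modulo any power of $t$, this system has the fundamental matrix $x^{S+\Lambda}$ on $\C^*$, and hence the monodromy $\mathcal M=\exp(2\pi\sqrt{-1}\,(S+\Lambda))$. For the corresponding branch of the logarithm, (\ref{w}) becomes
$$\prod_{i=1}^lw_i(\e)=\det\Big(\e+S-\frac{\log\mathcal M}{2\pi\sqrt{-1}}\Big).$$
This is the formula of \cite[Section 4]{KO2}.

{\bf Remark 5.1.} The special solutions of \cite[Theorem 3.1]{KO2} are also visible in (\ref{sol}), for any $\kk$. Extend the scalars to Puiseux series in $t$, and let $v$ run through a basis of generalized eigenvectors of $\Lambda_i$. If $v$ has eigenvalue $\lambda$, then (\ref{sol}) is $x^{s_i+\lambda}$ times a polynomial in $\log x$ of degree less than $k_i$. Applying $W^{-1}$ preserves this form.

\section{The \texorpdfstring{$q$}{q}-difference analog}

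Let $\mathcal A=\kk(q)(\!(x)\!)[y^{\pm1}]$, where $yf(x)=f(qx)y$, and let
$$D=P+Q,\qquad P=\prod_{a=1}^k(y-q^{l_a}),\quad l_a\in\Z,\qquad Q\in t\mathcal A[[t]].$$
Let $\gamma$ be the automorphism of $\kk(q)(\!(x)\!)[\log_qx][[t]]$ which adds $1$ to $\log_qx$ and fixes $x$. The element $y$ acts on this space as $\gamma$ composed with $x\mapsto qx$. Let $\Sol$ be the kernel of $D$.

For a series $A=\sum_{j\geqslant j_0}x^jf_j(y)$ with $f_j\in\kk(q)[y^{\pm1},(q^iy-1)^{-1},\,i\in\Z]$, put $\tau_q(A)=T_qf_0(u)$. Here $T_q$ is the linear map which fixes $1$, kills $u^j$ for $j\ne0$, and sends $(q^iu-1)^{-j}$ to $(u-1)^{-j}$ for $j\geqslant1$.\footnote{In \cite{KO2} the variable $u$ is written $q^\e$, and $T_q$ is called $R_\e$.} Modulo the cyclotomic polynomial $\Phi_n(q)$, define a representation $\rho_{n,\xi,\eta}$ by $xv_j=\xi v_{j+1}$, $yv_j=q^j\eta v_j$, $j\in\Z/(n)$. The next theorem corresponds to \cite[Theorems 5.3, 5.4 and Remark 5.2]{KO2}.

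{\bf Theorem 6.1.} The $\kk(q)[[t]]$-module $\Sol$ is free of rank $k$. There is $\kappa\in1+t\,\kk(q)[[t]]$ such that
\begin{equation}\label{q1}
(u-1)^k\exp\tau_q\big(\log(1+P^{-1}Q)\big)=\kappa\det\big(u-\gamma|_{\Sol}\big),
\end{equation}
and $\kappa=1$ if $Q$ has degree less than $k$ in $y$. If all $Q_j$ are Laurent polynomials in $q,x,y$, then for every $N$ and all sufficiently large $n$
\begin{equation}\label{q2}
\det\rho_{n,\xi,\eta}(D)=(-1)^{k(n-1)}\kappa^n\det\big(\eta^n-\gamma^n|_{\Sol}\big)\quad\text{mod }\Phi_n(q),\ t^N.
\end{equation}

{\bf Proof.} Repeat the proof of Theorem 2.1 with $y-1$ in place of $\theta-S$. For the shearing use $q^{-m}x^{-m}(y-q^m)x^m=y-1$, and replace (\ref{hom}) by
$$(y-1)x^m-q^mx^m(y-1)=(q^m-1)x^m.$$
We obtain $\diag(D,1,\dots,1)=U(y-M)W$, where $U,W\in GL_k(\mathcal A[[t]])$ and $M$ is a matrix over $\kk(q)[[t]]$, unipotent modulo $t$. In the Laurent polynomial case, only finitely many elements $q^m-1$ are inverted modulo $t^N$.

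For $F=\sum_m x^mF_m$ the equation $(y-M)F=0$ reads $(q^m\gamma-M)F_m=0$. Modulo $t$, the operator $q^m\gamma-M$ is $q^m-1$ plus a locally nilpotent one. So $F_m=0$ for $m\ne0$, and the solutions are $M^{\log_qx}v$ with $v\in\kk(q)[[t]]^k$. Hence $\Sol$ is free of rank $k$, and $\gamma$ acts on it by $M$.

The map $T_q$ is invariant under $u\mapsto qu$, so $\tau_q$ is cyclic. On $\mathcal A$ it is the coefficient of $x^0y^0$. We can therefore define $\kappa\in1+t\,\kk(q)[[t]]$ by
$$\dot\kappa/\kappa=\tau_q(U^{-1}\dot U+W^{-1}\dot W),$$
and the computation in Theorem 3.2 gives (\ref{q1}). If $Q$ has degree less than $k$ in $y$, the exponent in (\ref{q1}) vanishes at $u=\infty$, which forces $\kappa=1$.

For $|a|,|b|<n$ we have $\tr\rho_{n,\xi,\eta}(x^ay^b)=n\,\tau_q(x^ay^b)$. So for large $n$ Jacobi's formula gives $\det\rho_{n,\xi,\eta}(UW)=c\,\kappa^n$ modulo $t^N$, with $c$ independent of $t$. Also
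$$\det\rho_{n,\xi,\eta}(y-M)=\prod_{j=0}^{n-1}\det(q^j\eta-M)=(-1)^{k(n-1)}\det(\eta^n-M^n).$$
At $t=0$ this determinant and $\det\rho_{n,\xi,\eta}(D)$ both equal $(-1)^{k(n-1)}(\eta^n-1)^k$. Hence $c=1$, which proves (\ref{q2}). $\square$

\end{document}
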